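\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}

\title{The number of points lost in reconstructing every point set in $\R^d$ from random distances}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Suppose that each distance between $n$ points of $\R^d$ is revealed independently with probability $p$. We show that, with high probability, the revealed distances determine all but $O(d\log(np)/p)$ of the points up to isometry. This holds for all point sets in all dimensions at once, so the points may be placed after the revealed pairs are chosen. For $d\ge2$ and $1/n\ll p\ll1$ the bound is best possible up to an absolute constant, and almost all of every point set can be reconstructed exactly when $np\gg d\log d$. For fixed $d\geq 2$ we also find the constant: in the worst case, $(2+o(1))(d-1)\log(np)/p$ points are lost. For a point set fixed in advance, the bound improves to $O(d\log(2d)/p)$.
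\end{abstract}

\section{Introduction}

Let $x=(x_1,\dots,x_n)$ be a \emph{configuration} of $n$ distinct points in $\R^d$, and suppose that we are told $|x_u-x_v|$ for the edges $uv$ of a graph $G$ on $[n]$. A set $R\subseteq[n]$ is \emph{reconstructible} if this information determines $(x_u)_{u\in R}$ up to isometry. The \emph{loss} $L(G,x)$ is the number of points outside a largest reconstructible set. How large is the loss when $G$ is the random graph $G(n,p)$?

The study of such questions for arbitrary configurations was begun by Benjamini and Tzalik \cite{BT}. For $d=1$, Gir\~ao, Illingworth, Michel, Powierski, and Scott \cite{GIMPS} proved that the loss is $o(n)$ with high probability (w.h.p.) once $np\to\infty$, and they asked what happens in higher dimensions. The first answer was given by Barnes, Petr, Portier, Randall Shaw, and Sergeev \cite{BPPRS}, using graph bootstrap percolation.

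\begin{theorem}[\cite{BPPRS}]\label{thm:BPPRS}
Fix $d$, and let $\eta(d)=\frac{d+4}{2}-\frac1{d+1}$. There is $q=n^{-1/\eta(d)+o(1)}$ such that, for each configuration $x$ in $\R^d$ and each $p\gg q$, w.h.p.\ $L(G(n,p),x)=o(n)$.
\end{theorem}

In a recent revision of their paper, Benjamini and Tzalik found the right range of $p$ for fixed $d$, by a VC-dimension argument.

\begin{theorem}[\cite{BT}]\label{thm:BT}
Fix $d$. For each configuration $x$ in $\R^d$, if $np\to\infty$ then w.h.p.\ $L(G(n,p),x)=o(n)$.
\end{theorem}

In both theorems the dimension is fixed, the configuration is chosen before the graph, and the $o(n)$ term is not specified. Gir\~ao et al.\ also asked about configurations on the line chosen by an adversary who has seen the graph, and Montgomery, Nenadov, Portier, and Szab\'o \cite{MNPS} showed that $np\to\infty$ still suffices there. This suggests considering
\[
L_d(G)=\max\{L(G,x): x\text{ is a configuration in }\R^d\}.
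\]

\begin{question}\label{qu}
How large is $L_d(G(n,p))$, as a function of $n$, $p$ and $d$?
\end{question}

Our main result answers this up to an absolute constant factor. Logarithms are natural throughout.

\begin{theorem}\label{thm:main}
There is an absolute constant $C$ such that the following hold for $G\sim G(n,p)$.
\begin{enumerate}[label=(\alph*)]
\item If $p\ge3/n$, then with probability at least $1-5(np)^{-2/p}=1-o(1)$,
\[
L_d(G)\le \frac{Cd\log(np)}{p}\qquad\text{for every }d\ge1.
\]
\item If $np\to\infty$ and $p\to0$, then w.h.p.
\[
L_d(G)\ge(1-o(1))\min\Big\{n,\ \frac{2(d-1)\log(np)}{p}\Big\}\qquad\text{for every }d\ge2.
\]
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:threshold}
Let $d=d(n)\ge2$ and $p=o(1)$. Then $L_d(G(n,p))=o(n)$ w.h.p.\ if and only if $np/(d\log d)\to\infty$.
\end{corollary}

When the dimension is fixed, we show that the lower bound is the truth.

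\begin{theorem}\label{thm:sharp}
Fix $d\ge2$. If $np\to\infty$ and $p\to0$, then w.h.p.
\[
L_d(G(n,p))=(2+o(1))\,\frac{(d-1)\log(np)}{p}.
\]
\end{theorem}

Finally, we return to the setting of Theorems \ref{thm:BPPRS} and \ref{thm:BT}, where the factor $\log(np)$ can be replaced by $\log(2d)$.

\begin{theorem}\label{thm:fixed}
There is an absolute constant $C$ such that, for all $n$, $d$, $p$ and each configuration $x$ in $\R^d$, with probability at least $1-6e^{-1/p}$ we have
\[
L(G(n,p),x)\le \frac{Cd\log(2d)}{p}.
\]
\end{theorem}

For each fixed $d\ge2$, the order $1/p$ is best possible (see Section \ref{sec:conclusion}). All our upper bounds remain valid when the competing configurations may lie in a space of any dimension.

More precise results are known in special cases. Zakharov \cite{Zak} treats a fixed configuration on the line for every constant $np>1$. For generic configurations the problem belongs to rigidity theory, and we refer to Lew, Nevo, Peled, and Raz \cite{LNPR} and Peled \cite{Peled} for the behaviour of random graphs there.

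\subsection{Proof outline}

Subtracting the squared distance matrices of two configurations with the same edge lengths gives a matrix $H$ which vanishes on the diagonal and on $G$, and has at most $d+1$ negative eigenvalues. If the second configuration may lie in a high dimension, then a single such $H$ is nonzero on every pair whose distance is in doubt. So we need a small vertex cover for the support of $H$.

If there is none, the support contains a large matching. We rescale the corresponding rows and columns to have nearly equal norms. This step follows the use of matrix scaling by Kwan and Wigderson \cite{KW}. The bound on the number of negative eigenvalues then produces a matrix of inner products of short vectors which has many sizeable entries, yet vanishes on $G$. We rule this out by giving such matrices short descriptions, one for each accuracy $2^{-j}$. The descriptions are the mistakes of an online learner with the log-determinant regulariser, as used by Christiano \cite{Chr} and by Liu, Moridomi, Hatano, and Takimoto \cite{LMHT}. We feed them into the classical double sampling and compression arguments \cite{VC,LW}. All accuracies draw on one budget of mistakes, which is why only one logarithm appears.

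The resulting statement, Theorem \ref{thm:matrix}, is related to the lower bounds for the minrank of random graphs \cite{GRW,ABGMM}, and to the recent work of Chen and Zhang \cite{CZ} on their inertia bound. We need it down to constant average degree, and for matrices which may be very singular.

For Theorem \ref{thm:sharp}, we approximate $H$ by a matrix of bounded rank. A first moment calculation shows that the significant entries of this matrix form a graph in which there are always vertices of degree at most about $2\log(np)/p$. We repeatedly delete such a vertex together with its neighbours, and show that each deletion uses up one dimension.

Section \ref{sec:tools} collects our tools, and Section \ref{sec:matrix} proves Theorem \ref{thm:matrix}. Theorems \ref{thm:main} and \ref{thm:fixed} are deduced in Section \ref{sec:main}, and Theorem \ref{thm:sharp} is proved in Section \ref{sec:sharp}. We end with two open problems in Section \ref{sec:conclusion}.

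\section{Tools from geometry, linear algebra and graph theory}\label{sec:tools}

We identify a graph with its set of edges. Let $H$ be a real symmetric matrix indexed by a subset of $[n]$. We write $n_-(H)$ for its number of negative eigenvalues, $\Gamma(H)$ for the graph of pairs $uv$ with $H_{uv}\ne0$, and $\tau(H)$ for the smallest size of a vertex cover of $\Gamma(H)$. We say that $H$ is \emph{hidden from $G$} if its diagonal is zero and $H_{uv}=0$ for all $uv\in G$. We call $H$ \emph{bounded} if $H_{uv}=\ip{\alpha_u}{\beta_v}$ for some vectors $\alpha_u,\beta_v$ of length at most $1$.

Given $G$ and $x$, a \emph{realisation} is a sequence $y_1,\dots,y_n$ of points in some $\R^N\supseteq\R^d$ with $|y_u-y_v|=|x_u-x_v|$ for all $uv\in G$. A set $R$ is \emph{determined} if every realisation satisfies this equality for all $u,v\in R$. In that case every realisation can be moved by an isometry to agree with $x$ on $R$, so determined sets are reconstructible. The next three lemmas use only standard arguments, and are proved in Appendix \ref{app}.

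\begin{lemma}\label{lem:witness}
For every $G$ and every configuration $x$ in $\R^d$, there is a realisation $y$ such that the matrix
\[
H_{uv}=|x_u-x_v|^2-|y_u-y_v|^2
\]
has the following properties. It is hidden from $G$, it satisfies $n_-(H)\le d+1$, and the complement of any vertex cover of $\Gamma(H)$ is determined. In particular, $L(G,x)\le\tau(H)$.
\end{lemma}

\begin{lemma}\label{lem:extend}
If $R$ is determined and $x_u$ lies in the affine span of $\{x_v:v\in R,\ uv\in G\}$, then $R\cup\{u\}$ is determined.
\end{lemma}

\begin{lemma}\label{lem:scale}
Let $H$ be a symmetric $b\times b$ matrix with zero diagonal and $n_-(H)\le k$, and suppose that $\Gamma(H)$ has a perfect matching. Then there is a diagonal matrix $D$ such that $M=DHD$ is bounded and $\sum_{u<v}M_{uv}^2\ge b^2/(1000k)$.
\end{lemma}

We use Chernoff's bounds in the following form. If $X$ is binomial with mean $\mu$, then
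\begin{equation}\label{eq:chernoff}
\Prob(X\ge a)\le e^{-a}\quad(a\ge8\mu),\qquad \Prob(X\le a)\le e^{-\mu}(e\mu/a)^a\quad(0<a\le\mu).
\end{equation}
Our lower bound rests on a theorem of {\L}uczak \cite{Luc}.

\begin{theorem}\label{thm:luczak}
If $np\to\infty$ and $p\to0$, then w.h.p.\ $\chi(G(n,p))=(1+o(1))\,np/(2\log(np))$.
\end{theorem}

Call a graph \emph{$r$-algebraic} if there are a symmetric matrix $A$ of rank at most $r$ and numbers $\sigma_u\ge0$ such that distinct vertices $u,v$ are adjacent exactly when $|A_{uv}|>\sigma_u\sigma_v$. Induced subgraphs inherit this property. Writing $A_{uv}=\ip{a_u}{b_v}$ with $a_u,b_v\in\R^r$, we see that adjacency is a semi-algebraic relation between the points $(a_u,\sigma_u,u)$ and $(b_v,\sigma_v,v)$, of complexity bounded in terms of $r$. The density theorem for semi-algebraic relations, in the form given by Fox, Pach, and Suk \cite[Theorem 1.1]{FPS}, therefore gives the following.

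\begin{theorem}\label{thm:density}
For all $r$ and $\varepsilon>0$ there is $\delta>0$ with the following property. Let $P,Q$ be sets of vertices in an $r$-algebraic graph, and suppose that at least $\varepsilon|P||Q|$ pairs in $P\times Q$ are adjacent. Then there are $P'\subseteq P$ and $Q'\subseteq Q$, with $|P'|\ge\delta|P|$ and $|Q'|\ge\delta|Q|$, such that all pairs in $P'\times Q'$ are adjacent.
\end{theorem}

The usual iteration, also given in Appendix \ref{app}, yields a covering version.

\begin{corollary}\label{cor:cover}
For all $r$ and $\varepsilon>0$ there is $m$ such that, in every $r$-algebraic graph on $b$ vertices, all but at most $\varepsilon b^2$ edges can be covered by at most $m$ complete bipartite subgraphs.
\end{corollary}

\section{Matrices hidden from a random graph}\label{sec:matrix}

Throughout this section $p\ge3/n$, $G\sim G(n,p)$ and $\Lambda=\log(np)>1$. Our aim is the following theorem.

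\begin{theorem}\label{thm:matrix}
There is an absolute constant $C_0$ such that, with probability at least $1-5(np)^{-2/p}$, for every $k\geq 1$, every matrix $H$ hidden from $G$ with $n_-(H)\le k$ satisfies $\tau(H)\le C_0k\Lambda/p$.
\end{theorem}

It follows from an inequality in which eigenvalues play no part.

\begin{proposition}\label{prop:sample}
With probability at least $1-5(np)^{-2/p}$, the following holds. For every $B\subseteq[n]$ with $|B|\ge1/p$, every bounded matrix $M$ indexed by $B$ and hidden from $G$ satisfies
\[
\sum_{u<v}M_{uv}^2\le 5000\,|B|\Lambda/p.
\]
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:matrix} assuming Proposition \ref{prop:sample}]
Let $B$ be the vertex set of a maximal matching in $\Gamma(H)$, and let $b=|B|$. Then $\tau(H)\le b$, so we may assume that $b\ge1/p$. The principal submatrix of $H$ on $B$ has at most $k$ negative eigenvalues. Lemma \ref{lem:scale} turns it into a bounded matrix $M$, which is still hidden from $G$. Hence $b^2/(1000k)\le5000b\Lambda/p$, and we may take $C_0=5\cdot10^6$.
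\end{proof}

We now construct the short descriptions. Fix a set $B\subseteq[n]$ of size $b$, and write $B^{(2)}$ for its set of pairs. For $U\subseteq B^{(2)}$, a \emph{code over $U$ of depth $j$} is a sequence $c=(S_1,\dots,S_j)$ of finite multisets of elements of $U\times\{-1,1\}$. Its \emph{size} is $|c|=\sum_i|S_i|$.

\begin{lemma}\label{lem:code}
One can assign to each code $c$ a function $h_c\colon B^{(2)}\to\R$ so that the following holds. For every bounded matrix $M$ indexed by $B$ and every $U\subseteq B^{(2)}$, there are multisets $S_1,S_2,\dots$ of elements of $U\times\{-1,1\}$ such that
\[
\sum_{j\ge1}4^{-j}|S_j|\le12b,
\]
and such that, for every $j$, the code $c_j=(S_1,\dots,S_j)$ satisfies $|h_{c_j}(e)-M_e|\le2^{-j}$ for all $e\in U$.
\end{lemma}

\begin{proof}
Let $\mathcal K$ be the compact convex set of positive semidefinite matrices indexed by $B\times\{1,2\}$ whose diagonal entries are at most $1$. For $Z\in\mathcal K$ and $e=uv$ with $u<v$, write $Z(e)=Z_{(u,1),(v,2)}$. For $w\colon B^{(2)}\to\R$, let
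\[
f_w(Z)=\sum_e w(e)Z(e)+\log\det(I+Z),\qquad \Phi(w)=\max_{Z\in\mathcal K}f_w(Z).
\]
As $f_w$ is strictly concave, it has a unique maximiser $Z_w$. For a code $c=(S_1,\dots,S_j)$, we define
\[
h_c(e)=Z_{w_c}(e),\qquad\text{where}\qquad w_c=\sum_{i\le j}\ \sum_{(e',\sigma)\in S_i}\sigma2^{-i-2}\,\mathbf 1_{e'}.
\]

We claim that, for every $w$, every pair $e$ and every $s\in\R$,
\begin{equation}\label{eq:smooth}
\Phi(w+s\mathbf 1_e)\le\Phi(w)+sZ_w(e)+2s^2.
\end{equation}
Let $Z\in\mathcal K$, and put $\Delta=Z-Z_w$ and $\xi=Z(e)-Z_w(e)$. At a point $Z'$ of the segment from $Z_w$ to $Z$, the second derivative of $f_w$ in direction $\Delta$ is $-\|A^{-1/2}\Delta A^{-1/2}\|_F^2$, where $A=I+Z'$. The columns of $A^{1/2}$ have length at most $\sqrt2$, and $\Delta=A^{1/2}(A^{-1/2}\Delta A^{-1/2})A^{1/2}$. Therefore $|\xi|\le2\|A^{-1/2}\Delta A^{-1/2}\|_F$, and the second derivative is at most $-\xi^2/4$. The first derivative at $Z_w$ is at most $0$, so $f_w(Z)\le\Phi(w)-\xi^2/8$. It follows that
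\[
f_{w+s\mathbf 1_e}(Z)\le\Phi(w)+sZ_w(e)+s\xi-\xi^2/8\le\Phi(w)+sZ_w(e)+2s^2,
\]
which proves \eqref{eq:smooth}.

Now let $M_{uv}=\ip{\alpha_u}{\beta_v}$ be bounded, and put $\Psi(w)=\Phi(w)-\sum_ew(e)M_e$. The Gram matrix $Z^*$ of the vectors $\alpha_u$ and $\beta_u$ lies in $\mathcal K$ and has $Z^*(e)=M_e$ for all $e$. Hence $\Psi(w)\ge\log\det(I+Z^*)\ge0$ for every $w$. By Hadamard's inequality, $\Psi(0)\le2b\log2$.

Start from $w=0$ and run phases $j=1,2,\dots$ as follows. In phase $j$, as long as some $e\in U$ has $|Z_w(e)-M_e|>2^{-j}$, let $\sigma=\sgn(M_e-Z_w(e))$, add $(e,\sigma)$ to $S_j$, and add $\sigma2^{-j-2}\mathbf 1_e$ to $w$. By \eqref{eq:smooth}, this lowers $\Psi$ by at least $4^{-j}/4-4^{-j}/8=4^{-j}/8$. So every phase ends, and $\sum_j4^{-j}|S_j|\le16b\log2\le12b$. At the end of phase $j$ we have $w=w_{c_j}$, which gives the required accuracy.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:sample}]
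Fix $B$ of size $b\ge1/p$, and let $\mathcal E$ be the event that the inequality fails for $B$. Let $G'$ be an independent copy of $G$, and let $U=(G\cup G')\cap B^{(2)}$. Let $\mathcal E'$ be the event that some bounded $M$, indexed by $B$ and hidden from $G$, has $\sum_{e\in U}M_e^2>2500b\Lambda$.

Suppose that $G$ satisfies $\mathcal E$, and fix a matrix $M$ witnessing this. Then $\sum_{e\in G'\cap B^{(2)}}M_e^2$ is a sum of independent random variables in $[0,1]$, with mean greater than $5000b\Lambda$. By Chebyshev's inequality, it is at least half its mean with probability at least $1/2$. Thus $\Prob(\mathcal E)\le2\Prob(\mathcal E')$.

We have $\E|U|\le pb^2\le npb$. By \eqref{eq:chernoff}, $|U|\le8npb$ except with probability $e^{-8npb}\le(np)^{-4b}$. Condition on such a set $U$. Its elements now belong to $G$ independently, each with probability $p/(2p-p^2)\ge1/2$. For a code $c$ over $U$ of depth $j$, define
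\[
T(c)=\{e\in U:|h_c(e)|>2^{-j}\},\qquad \ell(c)=|c|\log(32np)+2jb+4b\Lambda.
\]
With $z=1/(32np)$, the sum of $z^{|c|}$ over all such codes of depth $j$ equals
\[
(1-z)^{-2|U|j}\le e^{4z|U|j}\le e^{jb}.
\]
Summing over all depths, we get $\sum_ce^{-\ell(c)}\le(np)^{-4b}\sum_{j\ge1}e^{-jb}\le(np)^{-4b}$. If $|T(c)|\ge2\ell(c)$, then $T(c)$ misses $G$ with probability at most $2^{-2\ell(c)}\le e^{-\ell(c)}$. So, except with probability $(np)^{-4b}$,
\begin{equation}\label{eq:codes}
\text{every code $c$ over $U$ with }T(c)\cap G=\emptyset\text{ has }|T(c)|<2\ell(c).
\end{equation}

Assume \eqref{eq:codes}. Let $M$ be bounded and hidden from $G$, and take the codes $c_j$ given by Lemma \ref{lem:code}. Then $T(c_j)$ misses $G$, and it contains every $e\in U$ with $|M_e|>2^{1-j}$. Each nonzero entry satisfies $2^{1-j}<|M_e|\le2^{2-j}$ for some $j$. Moreover, $\sum_j4^{-j}|c_j|=\frac43\sum_i4^{-i}|S_i|\le16b$. Therefore
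\[
\sum_{e\in U}M_e^2\le32\sum_{j\ge1}4^{-j}\ell(c_j)\le32\Big(16b\log(32np)+\frac89b+\frac43b\Lambda\Big)\le2500b\Lambda,
\]
where we used $\log(32np)\le4.5\Lambda$. So $\mathcal E'$ fails, and we conclude that $\Prob(\mathcal E)\le4(np)^{-4b}$.

There are at most $(en/b)^b\le(np)^{2b}$ sets $B$ of size $b\geq 1/p$. The total failure probability is thus at most $\sum_{b\ge1/p}4(np)^{-2b}\le5(np)^{-2/p}$.
\end{proof}

\section{Proofs of Theorems \ref{thm:main} and \ref{thm:fixed}}\label{sec:main}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Part (a) is immediate from Lemma \ref{lem:witness} and Theorem \ref{thm:matrix} with $k=d+1$. Note that the set obtained is determined, and not just reconstructible.

For (b), colour $G$ properly with $\chi=\chi(G)$ colours, and let $I_1,\dots,I_q$ be the $q=\min\{d-1,\chi\}$ largest colour classes. Let $e_1,\dots,e_{d-1}$ be the standard basis of $\R^{d-1}$. In $\R\times\R^{d-1}$, put $x_u=(u,e_i)$ for $u\in I_i$, and $x_u=(u,0)$ for all other $u$.

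Moving a single vertex $u\in I_i$ to $(u,-e_i)$ changes its distance to every other vertex of $I_i$, and changes no other distance. As $I_i$ is independent, all edge lengths are preserved. So a reconstructible set contains at most one vertex of each $I_i$, and $L(G,x)\ge q(n/\chi-1)$. By Theorem \ref{thm:luczak}, w.h.p.\ $n/\chi=(2+o(1))\log(np)/p$, which tends to infinity. This proves (b).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:threshold}]
If $np$ is bounded along a subsequence, then there w.h.p.\ $G$ has $\Omega(n)$ isolated vertices, and these lie in no reconstructible set of size at least two. If $np\to\infty$, then by Theorem \ref{thm:main} we have $L_d(G)=o(n)$ w.h.p.\ exactly when $d\log(np)=o(np)$. This is equivalent to $d\log d=o(np)$.
\end{proof}

For a configuration fixed in advance, we apply Theorem \ref{thm:main} only to a small, well chosen set of points, and attach the others one at a time.

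\begin{proof}[Proof of Theorem \ref{thm:fixed}]
Let $k=d+1$ and $m=\lceil Ak\log(2k)/p\rceil$, where $A$ is a large absolute constant. We show that the loss is at most $m/2$ with the stated probability. We may assume that $n\ge3/p$.

Partition $[n]$ greedily into sets $B_1,B_2,\dots$, where $B_i$ indexes an affine basis of the points not used by $B_1,\dots,B_{i-1}$. Then $|B_i|\le k$, and if $u\in B_j$ and $i<j$, then $x_u$ lies in the affine span of the points indexed by $B_i$. Let $V^*$ be the union of the first $m$ of these sets (or of all of them, if there are fewer). Then $3/p\le|V^*|\le km$. By the proof of Theorem \ref{thm:main}(a) applied to $G[V^*]$, with probability at least $1-5e^{-1/p}$ there is a determined set $R\subseteq V^*$ with
\[
|V^*\setminus R|\le \frac{C_0k\log(kmp)}{p}\le\frac{C_0k(3+\log(2A))\log(2k)}{p}\le\frac m4.
\]
Condition on such an outcome of $G[V^*]$.

Go through the remaining vertices in the order $B_{m+1},B_{m+2},\dots$, exposing the edges from each vertex $u$ to the earlier ones. Add $u$ to $R$ if Lemma \ref{lem:extend} applies, and otherwise \emph{reject} $u$. Stop if more than $m/4$ vertices have been rejected.

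When $u\in B_j$ is examined, at most $m/2$ earlier vertices lie outside $R$. So at least $(j-1)/2$ of the sets $B_1,\dots,B_{j-1}$ are contained in $R$. We may couple the neighbourhood of $u$ in $R$ so that it contains $k$ independent random subsets of $R$, each of density $p/k$, and we reveal these in $k$ rounds. While $x_u$ is outside the affine span of the neighbours found so far, each $B_i\subseteq R$ with $i<j$ has a point outside that span. The next round then fails to enlarge the span with probability at most $e^{-p(j-1)/(2k)}$. After $k$ enlargements the span would be $\R^d$. Hence, whatever has happened before, $u$ is rejected with probability at most $q_u=ke^{-p(j-1)/(2k)}$. For $A\ge6$,
\[
\sum_uq_u\le k^2\sum_{i\ge m}e^{-pi/(2k)}\le\frac{4k^3}{p}(2k)^{-A/2}\le\frac1p.
\]
The number $X$ of rejections therefore satisfies $\E e^X\le\prod_u(1+(e-1)q_u)\le e^{2/p}$. So $\Prob(X>m/4)\le e^{2/p-m/4}\le e^{-1/p}$. If $X\le m/4$, then all vertices are examined, and the final determined set $R$ misses at most $m/2$ of them.
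\end{proof}

\section{Proof of Theorem \ref{thm:sharp}}\label{sec:sharp}

In this section $np\to\infty$, $p\to0$, $G\sim G(n,p)$, and
\[
t=\frac{2\log(np)}{p}.
\]
Note that $pt\to\infty$ and $t=o(n)$. The lower bound in Theorem \ref{thm:sharp} is contained in Theorem \ref{thm:main}(b). For the upper bound, we first find two points whose distances to nearly all others are known.

\begin{lemma}\label{lem:anchors}
Fix $d$ and $\eta>0$. W.h.p., for every configuration $x$ in $\R^d$, the graph $\Gamma(H)$ given by Lemma \ref{lem:witness} has two non-adjacent vertices of degree at most $\eta t$.
\end{lemma}

\begin{proof}
By Theorem \ref{thm:matrix}, we may assume that $\Gamma(H)$ has a vertex cover $B$ with $|B|\le Kt$, where $K$ depends only on $d$. Let $R=[n]\setminus B$, so $|R|\ge n/2$. If the conclusion fails, then all but at most one vertex of $R$ have more than $\eta t$ neighbours, all lying in $B$. Thus $|B|\ge\eta t$, and at least a proportion $\eta/(2K)$ of the pairs in $B\times R$ are adjacent.

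After an isometry we have $y=x$ on $R$. For fixed $v\in B$ and for $u\in R$, the entry $H_{uv}=|x_u-x_v|^2-|x_u-y_v|^2$ is then an affine function of $x_u$. So the bipartite graph of edges of $\Gamma(H)$ between $B$ and $R$ is $(2d+2)$-algebraic. By Theorem \ref{thm:density}, it contains a complete bipartite graph with parts of sizes at least $\delta\eta t$ and $\delta n/2$, where $\delta=\delta(d,\eta)>0$. No edge of $G$ joins these parts. The probability that $G$ has two such sets of vertices is at most $3^n\exp(-\delta^2\eta ptn/2)=o(1)$.
\end{proof}

Projecting along the line through these two points will reduce the problem to the following statement about inner products.

\begin{proposition}\label{prop:gram}
Fix $k\ge1$ and $0<\eta<1$. W.h.p.\ the following holds. Let $W_0\subseteq[n]$, and let $x_u\in\R^k$ and $y_u\in\R^N$ $(u\in W_0)$ be any vectors, with $N$ arbitrary. If the matrix $H_{uv}=\ip{y_u}{y_v}-\ip{x_u}{x_v}$ is hidden from $G$, then
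\[
\tau(H)\le k\big((1+\eta)t+1\big)+\eta t.
\]
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:sharp} assuming Proposition \ref{prop:gram}]
Fix $0<\eta<1$. Given $x$, take $y$ and $H$ from Lemma \ref{lem:witness}, and take the two vertices $a,a'$ from Lemma \ref{lem:anchors}. Delete their neighbours in $\Gamma(H)$, and let $W_0$ be the set that remains. After isometries, $x_a=y_a=0$, and $x_{a'}=y_{a'}$ is a nonzero point on the first coordinate axis.

For $u\in W_0$ we have $H_{ua}=H_{ua'}=0$, so $x_u$ and $y_u$ have the same length and the same first coordinate. Let $\tilde x_u\in\R^{d-1}$ and $\tilde y_u$ be obtained by dropping that coordinate. Then
\[
H_{uv}=2\big(\ip{\tilde y_u}{\tilde y_v}-\ip{\tilde x_u}{\tilde x_v}\big)\qquad(u,v\in W_0).
\]
Proposition \ref{prop:gram} with $k=d-1$ gives $L(G,x)\le\tau(H)\le(d-1)((1+\eta)t+1)+3\eta t$. As $\eta$ is arbitrary, the theorem follows.
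\end{proof}

The value of $t$ enters through the next lemma. It is important that $\delta$ does not depend on $r$.

\begin{lemma}\label{lem:firstmoment}
For all $K\ge1$ and $0<\zeta<1$ there is $\delta>0$ such that, for each fixed $r$, w.h.p.\ every $B\subseteq[n]$ with $|B|\le Kt$ has the following properties.
\begin{enumerate}[label=(\alph*)]
\item $G[B]$ has at most $8K^2pt^2$ edges.
\item Every $r$-algebraic graph $F$ on $B$ with $|F\cap G|\le\delta pt^2$ has at most $|B|t/2+\zeta t^2$ edges.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $b\log(e/(bp))\le1/p$, the number of sets $B$ of size $b$ is at most
\[
(en/b)^b\le\exp(pbt/2+1/p).
\]
Also $1/p\le t=o(pt^2)$. Part (a) now follows from \eqref{eq:chernoff} and a union bound.

For (b), choose $\delta<\zeta/2$ with $\delta\log(eK^2/\delta)\le\zeta/4$. Suppose that $F$ is a counterexample with $|B|=b$. By Corollary \ref{cor:cover}, it has a subgraph $F'$ with at least $bt/2+\zeta t^2/2$ edges which is a union of at most $m=m(r,K,\zeta)$ complete bipartite graphs. Given $B$, there are at most $3^{mb}=e^{O(t)}$ such graphs $F'$. For each of them, $|F'\cap G|$ is binomial with mean between $pbt/2+\zeta pt^2/2$ and $K^2pt^2$. By \eqref{eq:chernoff},
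\[
\Prob(|F'\cap G|\le\delta pt^2)\le\exp(-pbt/2-\zeta pt^2/4).
\]
The sum over $b$, $B$ and $F'$ is at most $\exp(-\zeta pt^2/4+O(t))=o(1)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:gram}]
We first fix the constants. Every matrix $H$ as in the statement has $n_-(H)\le k$. By Theorem \ref{thm:matrix}, we may assume that $\tau(H)\le K_0t$, where $K_0=K_0(k)\ge1$. Let $K=2K_0+2$, and take $\delta$ from Lemma \ref{lem:firstmoment} with $\zeta=\eta^2/4$. Choose $\theta>0$ so that
\begin{equation}\label{eq:theta}
8K^2\theta\le\delta\qquad\text{and}\qquad(k+1)^2(4K_0/\eta^2)^{k+1}\theta<1.
\end{equation}
Let $\varepsilon=1/(4(k+1)^2)$, $s=\lceil1/\theta\rceil$, $s'=\lceil6/(\theta\varepsilon^2)\rceil$ and $r=k(s+2)+s'$. Fix a graph $G$ satisfying the conclusion of Lemma \ref{lem:firstmoment} for this $r$. All randomness below is auxiliary.

Let $B$ be a smallest vertex cover of $\Gamma(H)$, and let $R=W_0\setminus B$. We may assume that $\eta t<|B|\le K_0t$. The vectors $y_u$ with $u\in R$ have the same Gram matrix as the corresponding $x_u$, so they span a linear space $E_0$ of dimension at most $k$.

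\medskip\noindent\emph{Step 1: a subspace of bounded dimension.}
For $T\in B^k$, let $E(T)$ be the span of $E_0$ and the vectors $y_v$ with $v$ in $T$. Choose $u\in B$ and $T,T_1,\dots,T_s\in B^k$ uniformly and independently, and put $E=E(T_1)+\dots+E(T_s)$. By symmetry, $y_u$ is strictly closer to $E(T)$ than to every $E(T_i)$ with probability at most $1/(s+1)$. We can therefore fix $T_1,\dots,T_s$ so that
\begin{equation}\label{eq:typical}
\Prob_{u,T}\big(\dist(y_u,E(T))<\dist(y_u,E)\big)\le\theta.
\end{equation}
Write $y_u=y_u'+z_u$ with $y_u'\in E$ and $z_u\perp E$. Thus $|z_u|=\dist(y_u,E)$, and $z_u=0$ for $u\in R$.

\medskip\noindent\emph{Step 2: an algebraic graph.}
We compress the vectors $z_u$ by a random projection, in the manner of Johnson and Lindenstrauss \cite{JL}. Let $J$ be an $s'\times N$ matrix of independent Gaussians with mean $0$ and variance $1/s'$. Call a pair $uv$ of distinct vertices \emph{distorted} if
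\[
|\ip{Jz_u}{Jz_v}-\ip{z_u}{z_v}|>\varepsilon|z_u||z_v|.
\]
Distorted pairs lie inside $B$. The difference on the left has mean zero and variance at most $2|z_u|^2|z_v|^2/s'$, so each pair is distorted with probability at most $\theta/3$. By Markov's inequality, we can fix $J$ so that at most a proportion $\theta$ of the pairs in $B$, and at most a proportion $\theta$ of the edges of $G[B]$, are distorted.

The matrix $A_{uv}=\ip{y_u'}{y_v'}+\ip{Jz_u}{Jz_v}-\ip{x_u}{x_v}$ has rank at most $r$. Let $F$ be the $r$-algebraic graph on $W_0$ in which $uv$ is an edge when $|A_{uv}|>\varepsilon|z_u||z_v|$. Since $A_{uv}-H_{uv}=\ip{Jz_u}{Jz_v}-\ip{z_u}{z_v}$, the following hold for $u\ne v$.
\begin{enumerate}[label=(\roman*)]
\item If $z_u=0$, then $uv\in F$ if and only if $H_{uv}\ne0$. In particular, $F$ has no edges inside $R$.
\item If $uv\notin F$ and $uv$ is not distorted, then $|H_{uv}|\le2\varepsilon|z_u||z_v|$.
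\item Every edge of $F\cap G$ is distorted.
\end{enumerate}
By (iii), Lemma \ref{lem:firstmoment}(a) and \eqref{eq:theta}, we have $|F\cap G|\le\delta pt^2$. Lemma \ref{lem:firstmoment}(b) then gives
\begin{equation}\label{eq:sparse}
|F[P]|\le|P|t/2+\eta^2t^2/4\qquad\text{for all }P\subseteq W_0\text{ with }|P|\le Kt.
\end{equation}

\medskip\noindent\emph{Step 3: vertices of low degree.}
Given $W\subseteq W_0$, call $u\in W$ \emph{active} if $z_u\ne0$ or $u$ has an $F$-neighbour in $W$. Call an active vertex \emph{light} if it has at most $(1+\eta)t$ $F$-neighbours in $W$. We claim that if $W$ has more than $\eta t$ active vertices, then either some vertex of $R$ is light, or at least $\eta^2t/4$ vertices of $B$ are light.

Suppose that no vertex of $R$ is light. If $R$ contained a set $Q$ of $\lceil(K_0+1)t\rceil$ active vertices, then $Q\cup B$ would span more than $|Q|t$ edges of $F$. By \eqref{eq:sparse} this would give $|Q|<(K_0+1/2)t$, which is false. So the set $P$ of all active vertices has size at most $Kt$. It contains all edges of $F[W]$, and by \eqref{eq:sparse} its average degree is at most $(1+\eta/2)t$. Hence at least $\frac{\eta/2}{1+\eta}|P|\ge\eta^2t/4$ vertices are light, proving the claim.

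\medskip\noindent\emph{Step 4: the deletion process.}
For $i=1,\dots,k+1$, do the following. If $W_{i-1}$ has at most $\eta t$ active vertices, stop. Otherwise choose a light vertex $u_i$ of $W_{i-1}$: take it from $R$ if possible, and otherwise take a uniformly random light vertex of $B$. Obtain $W_i$ from $W_{i-1}$ by deleting $u_i$ and its $F$-neighbours.

Suppose that some run stops. By (i), $H$ vanishes on the inactive vertices of the current set. So the deleted vertices and the active vertices together cover $\Gamma(H)$. There have been at most $k$ deletions, and the required bound follows. It remains to obtain a contradiction when no run stops.

Let $v_i=u_i$ if $u_i\in B$, and otherwise let $v_i$ be a fresh uniformly random element of $B$. By Step 3, given the past, $v_i$ takes each value with probability at most $4/(\eta^2t)$. So the law of $(v_1,\dots,v_{k+1})$ is at most $(4K_0/\eta^2)^{k+1}$ times the uniform law on $B^{k+1}$. By \eqref{eq:typical}, the choice of $J$, and \eqref{eq:theta}, there is an outcome in which no pair $v_iv_j$ is distorted and
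\begin{equation}\label{eq:far}
\dist\big(y_{v_i},E((v_j)_{j\ne i})\big)\ge|z_{v_i}|\qquad\text{for every }i.
\end{equation}
Fix this outcome. The vertices $u_1,\dots,u_{k+1}$ are distinct and pairwise non-adjacent in $F$, and no pair of them is distorted.

As the $x_u$ lie in $\R^k$, there is a non-trivial relation $\sum_ic_ix_{u_i}=0$. Let
\[
w=\sum_ic_iy_{u_i},\qquad\rho=\max_i|c_i||z_{u_i}|.
\]
If $z_{u_i}\ne0$, then $u_i=v_i$, and all the other $y_{u_j}$ lie in $E((v_j)_{j\ne i})$. So \eqref{eq:far} gives $|w|\ge\rho$. On the other hand, $H$ has zero diagonal, so (ii) gives
\[
|w|^2=\sum_{i,j}c_ic_jH_{u_iu_j}\le2\varepsilon(k+1)^2\rho^2=\rho^2/2.
\]
Thus $\rho=0$ and $w=0$. It follows that $z_{u_i}=0$ whenever $c_i\ne0$, and that
\begin{equation}\label{eq:relation}
\sum_ic_iH_{u_iv}=0\qquad\text{for every }v\in W_0.
\end{equation}

Let $i$ be the largest index with $c_i\ne0$. Since $u_i$ was active and $z_{u_i}=0$, it has an $F$-neighbour $v\in W_{i-1}$, and $H_{u_iv}\ne0$ by (i). For each $j<i$ with $c_j\ne0$, the vertex $v$ survived the $j$th deletion, so $H_{u_jv}=0$, again by (i). This contradicts \eqref{eq:relation}.
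\end{proof}

\section{Concluding remarks}\label{sec:conclusion}

Theorems \ref{thm:main} and \ref{thm:sharp} answer Question \ref{qu}, for $d\geq 2$ and $1/n\ll p\ll 1$, up to a constant factor in general and asymptotically for fixed $d$. We have not found the constant when $d$ grows, since the proof of Proposition \ref{prop:gram} passes through matrices of bounded rank. It is natural to ask whether Theorem \ref{thm:main}(b) is asymptotically tight for every $d$. If so, the worst-case loss would always be asymptotic to the order of a largest $(d-1)$-colourable subgraph of $G$.

For a configuration fixed in advance, Theorem \ref{thm:fixed} is within a factor $O(\log d)$ of the truth. Indeed, suppose that $d\ge2$, that $p$ is small, and that $n\ge d/p$. Use the configuration from the proof of Theorem \ref{thm:main}(b), but with fixed disjoint sets $I_1,\dots,I_{d-1}$ of size $\lfloor1/p\rfloor$. Each vertex of $I_i$ is isolated in $G[I_i]$ with probability at least $1/e$, and can then be reflected. A reconstructible set containing such a vertex contains no other vertex of $I_i$, so the expected loss is $\Omega(d/p)$. We expect that $O(d/p)$ is the correct bound, but have not proved it. By Corollary \ref{cor:threshold}, a proof would have to use the independence of $G$ from the configuration.

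\appendix
\section{Appendix}\label{app}

Here we give the proofs omitted from Section \ref{sec:tools}.

\begin{proof}[Proof of Lemma \ref{lem:witness}]
For each pair which is not determined, choose a realisation that changes its distance. Call these realisations $y^1,\dots,y^m$, and let $H^1,\dots,H^m$ be the corresponding matrices. If $m=0$, take $y=x$. Otherwise, for positive numbers $\theta_i$ with sum $1$, the points $y_u=(\sqrt{\theta_1}\,y^1_u,\dots,\sqrt{\theta_m}\,y^m_u)$ form a realisation with matrix $H=\sum_i\theta_iH^i$. For a generic choice of the $\theta_i$, this matrix is nonzero on every pair which is not determined. So the complement of any vertex cover of $\Gamma(H)$ is determined.

Clearly $H$ is hidden from $G$. If $\sum_uc_u=0$, then
\[
\sum_{u,v}c_uc_vH_{uv}=2\Big|\sum_uc_uy_u\Big|^2-2\Big|\sum_uc_ux_u\Big|^2.
\]
Thus $H$ is positive semidefinite on the subspace defined by $\sum_uc_u=0$ and $\sum_uc_ux_u=0$. This subspace has codimension at most $d+1$, so $n_-(H)\le d+1$.
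\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:extend}]
Let $y$ be a realisation, moved so that $y=x$ on $R$. Write $x_u=\sum_vc_vx_v$, where $v$ runs over the neighbours of $u$ in $R$ and $\sum_vc_v=1$. Then
\[
|y_u-x_u|^2=\sum_vc_v\big(|y_u-x_v|^2-|x_u-x_v|^2\big)=0.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:scale}]
We begin with a symmetric form of Sinkhorn scaling \cite{SK}. The function
\[
f(s)=\sum_{u<v}H_{uv}^2e^{s_u+s_v}-\sum_us_u
\]
is bounded below on $\R^b$. Indeed, it is at least the sum, over the edges $uv$ of a perfect matching of $\Gamma(H)$, of the terms $H_{uv}^2e^{s_u+s_v}-(s_u+s_v)$, and each of these is bounded below. At a minimiser of $f(s)+\varepsilon|s|^2$ we have $|\nabla f|=2\varepsilon|s|\le2\sqrt{\varepsilon(f(0)-\inf f)}$. So there is a point $s$ with $|\nabla f(s)|\le0.1$. Put $A_{uv}=e^{s_u/2}H_{uv}e^{s_v/2}$. Since $\partial f/\partial s_u=\sum_vA_{uv}^2-1$, every row of $A$ has squared norm between $0.9$ and $1.1$.

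We have $n_-(A)\le k$ and $\tr A=0$. Hence the matrix $|A|=(A^2)^{1/2}$ has trace equal to twice the sum of the absolute values of the negative eigenvalues of $A$. By the Cauchy--Schwarz inequality,
\[
\tr|A|\le2\sqrt k\,\|A\|_F\le2\sqrt{1.1kb}.
\]
Let $a=16\sqrt{1.1k/b}$. At most $b/8$ indices $u$ have $|A|_{uu}>a$. Replace the corresponding rows and columns of $A$ by zeros, divide by $a$, and call the result $M$. Then $M$ has the form $DHD$. The factorisation $A=|A|^{1/2}\sgn(A)|A|^{1/2}$ writes $A_{uv}=\ip{\alpha_u}{\beta_v}$ with $|\alpha_u|^2,|\beta_u|^2\le|A|_{uu}$, so $M$ is bounded. Finally,
\[
\sum_{u<v}M_{uv}^2\ge\frac{0.9b-2\cdot1.1\cdot b/8}{2a^2}\ge\frac{b^2}{1000k}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:cover}]
Let $B$ be the vertex set. We maintain a family of disjoint rectangles in $B\times B$, starting with $B\times B$ itself. In each round, discard every rectangle in which less than a proportion $\varepsilon$ of the pairs are adjacent. In every other rectangle $P\times Q$, find $P'\times Q'$ by Theorem \ref{thm:density}, record this complete bipartite graph, and replace $P\times Q$ by $(P\setminus P')\times Q$ and $P'\times(Q\setminus Q')$.

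Each round multiplies the total area of the family by at most $1-\delta^2$, and at most doubles the number of rectangles. After a number of rounds depending only on $r$ and $\varepsilon$, the area is at most $\varepsilon b^2$. The discarded rectangles contain at most $\varepsilon b^2$ adjacent ordered pairs in total. So at most $2\varepsilon b^2$ adjacent ordered pairs, and hence at most $\varepsilon b^2$ edges, are left uncovered.
\end{proof}

\end{document}
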